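\documentclass[12pt]{amsart}
\usepackage[margin=2.1cm]{geometry}
\usepackage{amssymb,mathrsfs,array}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\III}{\mathcal{I}}
\newcommand{\mmm}{\mathfrak{m}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\YY}{\mathfrak{Y}}
\newcommand{\WW}{\mathfrak{W}}
\newcommand{\Zf}{\mathfrak{Z}}
\newcommand{\mumu}{\boldsymbol{\mu}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\typec}[1]{\ensuremath{(\mathrm{#1})}}
\newcommand{\type}[1]{\ensuremath{\mathrm{#1}}}
\newcommand{\no}[1]{\ensuremath{#1^{\mathrm o}}}

\numberwithin{equation}{subsection}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
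\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{slemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{setup}[subsection]{Setup}
\newtheorem{example}[subsection]{Example}
\renewcommand{\theenumi}{\roman{enumi}}

\title[Components of one-dimensional fibers]{The number of components of one-dimensional fibers of threefold extremal contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $C$ be a one-dimensional fiber of a $K$-negative contraction of a terminal threefold, and let $m>1$ be the largest index of a point on $C$. We prove that $C$ has at most $m-1$, $m+1$ or $m+2$ components, according as the contraction is flipping, divisorial or a $\QQ$-conic bundle. These bounds are sharp for every $m$. In each exceptional case of the Mori--Prokhorov classification we find all the numbers of components that occur. In particular, we decide the case \typec{k3A}, whose existence was open.
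\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
An \emph{extremal curve germ} $(X,C)$ is the germ of a terminal analytic threefold along a curve $C=f^{-1}(o)_{\red}$, where $f:X\to (Z,o)$ is a contraction on which $-K_X$ is ample. It is \emph{flipping} if $f$ is small, \emph{divisorial} if $f$ is birational and contracts a divisor, and a \emph{$\QQ$-conic bundle germ} if $Z$ is a surface. We write $C_1,\dots,C_N$ for the components of $C$.

Germs with $N=1$ were divided into types in \cite{Mori88}, \cite{KM92} and \cite{MP08}; the last two papers also describe germs of index $2$ with arbitrary $N$. Mori and Prokhorov \cite[Theorem~1.1]{MP24} showed that for $N\ge2$ the types of the germs $(X,C_i)$ can be combined in at most twelve ways. They bounded $N$ in ten of these cases and remarked that many of their bounds are probably not optimal. No bound was given in the two remaining, semistable, cases, and it was left open whether a component of type \typec{k3A} can occur.

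Our first result is a bound valid for all non-Gorenstein germs. For $P\in X$, let $\tau(P)$ be the minimal number of generators of the module $\omega_{X,P}$.

\begin{theorem}\label{thm:bound}
Let $(X,C)$ be an extremal curve germ, let $P\in C$ be a point of the largest index $m$, and assume that $m>1$. Put $\tau:=\tau(P)$. Then
\[
\begin{array}{ll}
N\le \tau-2\le m-1&\text{if $(X,C)$ is flipping,}\\
N\le \tau\le m+1&\text{if $(X,C)$ is divisorial,}\\
N\le \tau+1\le m+2&\text{if $(X,C)$ is a $\QQ$-conic bundle germ.}
\end{array}
\]
For every singularity of type \type{cA/m}, the values $\tau-2$, $\tau$, $\tau+1$ are attained by germs having it as their only non-Gorenstein point. For every $m\ge3$, the values $m-1$, $m+1$, $m+2$ are also attained by germs with a component of type \typec{k2A}.
\end{theorem}

The bound involves a single point, however many non-Gorenstein points $X$ has. Our second result is the sharp form of the table of \cite{MP24}.

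\begin{theorem}\label{thm:table}
Every extremal curve germ with $N\ge2$ is as in Table~\textup{\ref{tab}}, where the columns \textup{f}, \textup{d}, \textup{cb} give $N$ for flipping, divisorial and $\QQ$-conic bundle germs, and a dash means that there are no such germs. In the cases \no9 and \no{12} the bounds are attained. In all other cases every value $N\ge2$ allowed by the table occurs.
\end{theorem}

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{r|l|l|l|l|l}
\hline
&components&non-Gorenstein points&f&d&cb\\\hline
\no1&$X$ is Gorenstein&none&--&--&$2$\\
\no2&$2{\times}\typec{cAx/2}$, $2{\times}\typec{cD/2}$, $2{\times}\typec{cE/2}$&one, of index $2$&--&--&$2$\\
\no3&$N{\times}\typec{cD/3}$&\type{cD/3}&$2$&$\le3$ [4]&$\le4$ [5]\\
\no4&$N{\times}\typec{IIA}$&\type{cAx/4}&$\le3$ [4]&$\le4$ [7]&$\le5$ [7]\\
\no5&$2{\times}\typec{II^\vee}$&\type{cAx/4}&--&--&$2$\\
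\no6&$\typec{II^\vee}+(N-1){\times}\typec{IIA}$&\type{cAx/4}&-- [2]&$\le4$&$\le5$\\
\no7&$\typec{IIB}+(N-1){\times}\typec{IIA}$&\type{cAx/4}&--&$2$&$\le3$\\
\no8&$\typec{IC}+(N-1){\times}\typec{k1A}$&$\frac1m(2,1,-2)$&$2$&$\le3$ [4]&$\le4$ [5]\\
\no9&$N{\times}\typec{k1A}$&\type{cA/m}&$\le\tau-2$&$\le\tau$&$\le\tau+1$\\
\no{10}&$\typec{k3A}+(N-1){\times}\typec{k1A}$&$\frac1m(2,1,-2)$, $\frac12(1,1,1)$&--&-- [2]&$2$ [3]\\
\no{11}&$\typec{kAD}+(N-1){\times}\typec{k1A}$&$\frac1m(2,1,-2)$, index $2$&$2$&$\le3$ [4]&$\le4$ [5]\\
\no{12}&$n{\times}\typec{k2A}+k{\times}\typec{k1A}$, $n\ge1$&two or more&$\le\tau-2$&$\le\tau$&$\le\tau+1$\\\hline
\end{tabular}
\medskip
\caption{Brackets show the bounds of \cite{MP24} where ours are smaller.}
\label{tab}
\end{table}

We take \cite[Theorem~1.1]{MP24} as our starting point. That theorem gives the same twelve cases with the bracketed bounds, with no bounds in \no9 and \no{12}, and with components of types \typec{cD/2} and \typec{cAx/2} also allowed in \no{11}. We do not classify the configurations in \no9 and \no{12}. In \no8, \no{10} and \no{11} our examples have $m=5$, $3$ and $5$, and we do not decide which $N$ occur for each larger $m$.

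The main new tool is the following. One can deform $X$ so that $P$ is separated from the other non-Gorenstein points, and the fiber through $P$ loses no components in the process. We use Mori's deformations of patching \cite[\S\S1b,~9]{Mori88} for this. That germs of types \typec{k1A} and \typec{k2A} belong to common families was shown, for irreducible $C$ and under additional assumptions, by Hacking, Tevelev and Urz\'ua \cite{HTU}. The method of counting components after a flip is taken from \cite[Lemma~5.1]{MP24}, and most of our examples are variations of those in \cite[\S6]{MP24}.

Sect.~\ref{sect:pre} collects the results that we quote and some simple lemmas. Sections~\ref{sect:k1A}--\ref{sect:k2A} treat the individual cases. The upper bounds are assembled in Sect.~\ref{sect:proof}, and the existence assertions are proved in Sect.~\ref{sect:ex}.

\section{Preliminaries}\label{sect:pre}
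We use the notation of \cite{Mori88} and \cite{MP24}. In particular, ${}^\sharp$ denotes passage to the index-one cover. A \emph{function} on $X$ is a global section of $\OOO_X$.

\subsection{}\label{basic}
Let $(X,C)$ be an extremal curve germ. The following facts can be found in \cite[\S\S1--2]{Mori88}, \cite[\S\S2--3]{MP19}, \cite[Lemma~2.2]{MP21} and \cite[\S\S1,~5]{MP24}.

We have $R^1f_*\OOO_X=0$, so $C$ is a tree of smooth rational curves. Each connected subcurve $C'\subsetneq C$ defines a birational extremal curve germ. If $X$ is not Gorenstein, then components of $C$ meet only at non-Gorenstein points. In the cases \no3, \no4 and \no9 a general $D\in|{-}K_X|$ meets $C$ only at the non-Gorenstein point, and is a general anticanonical divisor of that singularity.

If $f$ is birational, then $R^1f_*\omega_X=0$. Hence $H^1$ vanishes on all coherent quotients of $\omega_X$, and functions on any $D\in|{-}K_X|$ extend to $X$. Moreover, $\gr^0_{C_i}\omega\simeq\OOO_{\PP^1}(-1)$ and $K_X\cdot C_i\ge-1$, with strict inequality if $C_i$ contains a non-Gorenstein point.

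\subsection{}\label{steps}
We need the following facts on birational germs. Here $X^+\supset C^+$ denotes the flip.
\begin{enumerate}
\item\label{st:Gor}
If $X$ is Gorenstein, then $C$ is irreducible, $K_X\cdot C=-1$, $Z$ is smooth, and $f$ is the blowup of a curve with planar singularities. In particular, $X$ has at most \type{cA} points \cite{Cut}, \cite[4.7.2]{KM92}.
\item\label{st:div}
If $f$ is divisorial and $C$ is irreducible, then $Z$ is terminal and $K_X=f^*K_Z+E$, where $E\supset C$ is the exceptional divisor \cite[Theorem~3.1]{MP11}.
\item\label{st:drop}
Under the flip or the divisorial contraction of an irreducible curve, the $K$-degree of any other component of the fiber that meets this curve strictly decreases \cite[Lemmas~A.4, A.5]{MP24}.
\item\label{st:two}
A flipping germ of index $2$ has irreducible $C$ and its non-Gorenstein point is of type \type{cA/2}; the flip $X^+$ is Gorenstein, $C^+$ is irreducible and $K_{X^+}\cdot C^+=1$ \cite[Theorem~4.2]{KM92}. A flipping germ of index $3$ has $N\le2$, and the flip of one of its components has at most one non-Gorenstein point, of index $2$ \cite[Remark~5.1.1]{MP24}.
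\item\label{st:table}
For a flipping germ of type \typec{IC} or \typec{kAD}, either $X^+$ is Gorenstein and $K_{X^+}\cdot C^+=1$, or $X^+$ has one non-Gorenstein point, of index $2$, and $K_{X^+}\cdot C^+=1/2$. For type \typec{IIA}, either the latter holds, or $X^+$ has two non-Gorenstein points, of indices $2$ and $3$, and $K_{X^+}\cdot C^+=1/6$. In these cases $C^+$ is irreducible \cite[Appendix]{KM92}, \cite[Table~2]{MP24}.
\end{enumerate}

\begin{lemma}\label{lem:index}
Assume that all the indices of $X$ are at most $m$, where $m\ge2$. Let $Y$ be obtained from $X$ by flips, and let $Y\dashrightarrow Y'$ be the flip or the divisorial contraction of a $K$-negative component $B$ of the fiber. Then the points of $Y'$ lying over the image of $B$ have index less than $m$.
\end{lemma}
\begin{proof}
All discrepancies of $X$, hence of $Y$, are at least $1/m$. Those of divisors centered at the points in question are therefore greater than $1/m$. A point of index $r>1$ is the center of a divisor with discrepancy $1/r$ \cite{Kaw}.
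\end{proof}

\begin{lemma}\label{lem:Gor}
Let $f$ be birational, and let $Y\to Z$ be obtained from $X$ by flips and divisorial contractions. Assume that $Y$ is Gorenstein and that its reduced fiber $C_Y$ is a curve with $K_Y\cdot C_Y<0$. Then $K_Y\cdot C_Y=-1$, $Z$ is smooth, and the scheme fiber of $Y\to Z$ is reduced.
\end{lemma}
\begin{proof}
We use induction on the number of components; for one component see \ref{steps}\eqref{st:Gor}. In general, contract a component $A$ with $K_Y\cdot A=-1$ to a smooth point $p\in Y'$. Let $E$ be the exceptional divisor and $\Gamma\subset Y'$ its image. Then
\[
K_{Y'}\cdot C_{Y'}=K_Y\cdot C_Y+1-E\cdot(C_Y-A)\le K_Y\cdot C_Y.
\]
By induction both sides equal $-1$, $Z$ is smooth, $C_{Y'}$ is the scheme fiber, and $E\cdot(C_Y-A)=1$. The last equality says that $C_{Y'}$ has one branch at $p$ and that some $x\in\III_\Gamma$ restricts to a coordinate on it. So there are coordinates with $C_{Y'}=\{y=z=0\}$ and $\Gamma=\{x=b(y,z)=0\}$. On the blowup $\{xT_1=bT_0\}$ the equations $y=z=0$ define the reduced curve $xT_1=0$.
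\end{proof}

\subsection{The number $\tau(P)$}\label{tau}
Let $P$ be a terminal point of index $m>1$ and put $V_P:=\omega_X\otimes\CC_P$, so that $\tau(P)=\dim V_P$. We normalize the $\mumu_m$-weights so that a generator of $\omega_{X^\sharp}$ has weight $1$. Then $\omega_{X,P}$ is the module of semi-invariants of weight $-1$.

A point of type \type{cA/m} has the form $\{xy=g(z^m,u)\}/\mumu_m(b,-b,1,0)$. A basis of $V_P$ is given by the monomials of weight $-1$ that have no non-trivial invariant monomial factor. Thus $\tau(P)$ depends only on $m$ and $b$. Let $0<i_0<m$ satisfy $bi_0\equiv-1$. The basis elements are among $x^iz^j$ with $0\le i\le i_0$ and $y^iz^j$ with $0<i\le m-i_0$, where $j<m$ is determined by $i$. They include $x^{i_0}$, $y^{m-i_0}$ and $z^{m-1}$. Hence $3\le\tau(P)\le m+1$. For $\frac1m(2,1,-2)$ the basis consists of $yz$, $y^{(m+1)/2}$ and the $x^iz^j$ with $2i+j=m-1$, so $\tau(P)=(m+5)/2\ge4$.

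For any point of index $2$, the three coordinates of odd weight form a basis, so $\tau(P)=3$.

Points of types \type{cD/3} ($m=3$) and \type{cAx/4} ($m=4$) can be written as
\begin{equation}\label{eq:exc}
\{\phi=0\}\subset\CC^4_{y_1,\dots,y_4}/\mumu_m(1,1,2,3),\qquad \phi=\beta(y_1,y_2)+\phi'.
\end{equation}
Here, for the grading $\deg(y_1,\dots,y_4)=(1,1,2,3)$, the form $\beta\ne0$ has degree $6-m$ and all the terms of $\phi'$ have degree at least $6$. The series $\phi'$ contains $y_4^2$, and also $y_3^3$ if $m=3$. The space $V_P$ is that of forms of degree $m-1$ modulo $\beta$. Hence $\tau(P)=m+1$.

\begin{lemma}[cf. {\cite[(1.14)]{Mori88}}]\label{lem:indep}
Let $C_1,\dots,C_n$ be components of $C$ through $P$. If $f$ is birational, then the map
\[
V_P\longrightarrow\bigoplus_{i=1}^n\gr^0_{C_i}\omega\otimes\CC_P\simeq\CC^n
\]
is surjective and kills the image of $H^0(X,\omega_X)$. In particular, $n\le\tau(P)$. For arbitrary $f$ we have $n\le\tau(P)+1$.
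\end{lemma}
\begin{proof}
The sheaf $\bigoplus\gr^0_{C_i}\omega$ has no sections. The image of $\omega_X$ in it has finite colength and vanishing $H^1$, so it is the whole sheaf. For the last assertion, omit one component.
\end{proof}

\section{Case $N\times\typec{k1A}$}\label{sect:k1A}
Lemma~\ref{lem:indep} gives the bounds in \no9 except in the flipping case.

\begin{proposition}\label{prop:k1A}
A flipping germ as in \no9 has $N\le\tau(P)-2$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:indep} it is enough to show that $H^0(X,\omega_X)\to V_P$ has rank at least $2$.

A general member of $|{-}K_X|$ meets $C$ only at $P$, where it is Du Val of type \type A. By \cite[Proposition~2.6]{MP11} this implies that a general hyperplane section $T=\{t=0\}$ of $(Z,o)$ is a cyclic quotient singularity. It is not Gorenstein, since $Z$ is not. So the minimal resolution $\tilde T$ contains a curve $E$ with $E^2\le-3$, and the maximal ideal has order one along $E$. The nef sheaf $\omega_{\tilde T}$ is globally generated, because $T$ has a rational singularity. As $Z$ is Cohen--Macaulay, the map $\sigma\mapsto\operatorname{Res}(\sigma/t)$ from $H^0(\omega_X)=\omega_{Z,o}$ to $\omega_{T,o}=H^0(\omega_{\tilde T})$ is onto. Therefore the composite map
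\begin{equation}\label{eq:res}
H^0(X,\omega_X)\longrightarrow H^0(E,\omega_{\tilde T}|_E)
\end{equation}
has rank at least $2$.

Take a log resolution of $\mmm_{Z,o}$ that dominates $X$. The proper transform of $T$ is a resolution of $T$, and the transform of $E$ lies in a prime divisor $G$ over $o$. We have $\ord_Gt=\ord_G\mmm_{Z,o}=1$. Suppose that $\sigma\in H^0(\omega_X)$ vanishes in $V_P$. Since $H^0(\gr^0_{C_i}\omega)=0$, it also vanishes at all other points of $C$. So near the general point of the center of $G$ on $X$ we have $\sigma\in\III\omega_X$, where $\III$ is the ideal of this center. Every local section of $\omega_X$ vanishes along $G$, because $X$ is terminal. Hence $\ord_G\sigma\ge2$, and $\operatorname{Res}(\sigma/t)$ vanishes along $E$. Thus \eqref{eq:res} factors through the image of $H^0(\omega_X)$ in $V_P$.
\end{proof}

\section{Cases $N\times\typec{cD/3}$ and $N\times\typec{IIA}$}\label{sect:cD}

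\begin{theorem}\label{thm:cD}
Let $(X,C)$ be a birational germ as in \no3 or \no4, of index $m$. Then $N\le m$.
\end{theorem}

By Lemma~\ref{lem:indep} we have to disprove $N=m+1$, which we now assume. Write $(X,P)$ as in \eqref{eq:exc}. Let $\pi$ be the weighted blowup with weights $\frac1m(1,1,2,3)$ and let $G\simeq\PP(1,1,2,3)$ be its exceptional divisor. Tildes denote proper transforms. The surface $\tilde X\cap G=\{\beta=0\}$ is a union of planes $\Pi_k\simeq\PP(1,2,3)$ through the line $\Lambda=\{y_1=y_2=0\}$. We regard $y_3,y_4$ as affine coordinates on $\Pi_k\setminus\Lambda$.

\begin{slemma}\label{lem:points}
We have $K_X\cdot C_i=-1/m$, and $\tilde C_i$ meets $G$ transversally at a point $p_i\notin\Lambda$. The form $\beta$ has no multiple factors. The numbers $n_k$ of points $p_i$ on the planes $\Pi_k$ are $(2,1,1)$ if $m=3$ and $(3,2)$ if $m=4$. In the latter case $y_3$ takes at least two values at the points $p_i$ on each plane.
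\end{slemma}
\begin{proof}
We measure orders on $C_i$ so that a uniformizer of $C_i$ has order $1$. For the first assertion it suffices to show that $y_1$ or $y_2$ has order $1/m$. For \typec{IIA} this is part of the local description \cite[4.2]{Mori88}. Let $m=3$. Then $\ord y_1$, $\ord y_2$ and $-\ord y_3$, when finite, are congruent to $-K_X\cdot C_i$ modulo $\ZZ$, and a generator of $\gr^0_{C_i}\omega$ has order $1+K_X\cdot C_i$. If $K_X\cdot C_i=-2/3$, this generator is $y_3$. Then $y_3^3$ is the only term of $\phi$ of order $1$, which is absurd. So the equation of a general $D\in|{-}K_X|$ has order $D\cdot C_i=1/3$, and so does $y_1$ or $y_2$.

The map in Lemma~\ref{lem:indep} is now the evaluation of forms of degree $m-1$ at the points $p_i$. So these points impose independent conditions. If $m=3$, the restrictions of the forms to one plane span a space of dimension $2$, and their restrictions to two planes span a space of dimension $3$. This forces the distribution $(2,1,1)$. If $m=4$, the restrictions to one plane are spanned by $1,y_3,y_4$. This forces $(3,2)$, with three non-collinear points on $\Pi_1$. A form vanishing at these three points vanishes on $\Pi_1$, so its restriction to $\Pi_2$ is a combination of $1$ and $y_3$. Hence $y_3$ separates the two points on $\Pi_2$.
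\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cD}]
Let $t\in\mmm_{Z,o}$ be general, $H:=\{t=0\}\subset X$, and let $t_0$ be the part of $t$ of degree $m$ at $P$. Functions on $(D,P)$ extend to $X$, and the equation of $D$ begins with a general linear form in $y_1,y_2$. Extending $y_4$ if $m=3$, and $y_3^2$ and $y_1y_4$ if $m=4$, we see that up to a constant
\[
t_0=y_4+\cdots\quad(m=3),\qquad t_0=y_3^2+l(y_1,y_2)y_4+\cdots,\quad l\ne0\quad(m=4).
\]
The curves $R_k:=\Pi_k\cap\{t_0=0\}$ meet $\Lambda$ at one and the same point $O$, and are reduced and smooth outside $O$. This is clear unless $m=4$ and $l$ vanishes on $\Pi_k$. In that case $R_k\setminus\{O\}$ is a pair of parallel lines, which are distinct by Lemma~\ref{lem:points}. Hence $G|_{\tilde H}=\sum R_k$, and $\tilde H$ is smooth at the points $p_i$. By Bertini's theorem $\tilde H$ is normal.

At $O$ the equation of $\tilde X$ expresses the exceptional coordinate as $\beta$ times a unit. If $m=3$, then $(\tilde H,O)=\CC^2_{y_1,y_2}/\mumu_2$ and the $R_k$ are given by three distinct lines. If $m=4$, then $(\tilde H,O)=\{l+y_3^2+\cdots=0\}\subset\CC^3_{y_1,y_2,y_3}/\mumu_3$, and $R_1$, $R_2$ are cut out by the two factors of $\beta$. In both cases $R_k\cdot R_{k'}=\epsilon:=(m-2)/(m-1)$ for $k\ne k'$. Since $G\cdot R_k=-m^2/6$, we get $R_k^2=-m+\epsilon$.

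By adjunction $K_{\tilde H}=\pi^*K_H-\frac{m-1}mG$, so $K_{\tilde H}\cdot\tilde C_i=-1$. The $K$-degree of $\tilde C_i$ on the minimal resolution is then negative, whence $\tilde C_i^2\ge-1$. Put $S_k:=R_k+\sum_{p_i\in\Pi_k}\tilde C_i$. Then $S_k^2\ge n_k-m+\epsilon$ and $S_k\cdot S_{k'}\ge\epsilon$. Since $n_1=m-1$ and $n_k=m-2$ for $k>1$, we obtain
\[
\Bigl(2S_1+\sum_{k>1}S_k\Bigr)^2\ge-4-2(5-m)+(7-m)^2\epsilon=0
\]
for both $m=3$ and $m=4$. This is impossible, because the birational morphism $\tilde H\to f(H)$ contracts all these curves.
\end{proof}

\begin{proposition}\label{prop:IIAflip}
A flipping germ as in \no4 has $N\le3$.
\end{proposition}
\begin{proof}
Suppose that $N=4$ and flip $C_1$. The three other curves remain $K$-negative and are flipping, so each of them contains a non-Gorenstein point. By \ref{steps}\eqref{st:two},~\eqref{st:table}, one of them passes through a point of index $2$, two pass through a point of index $3$, and $K\cdot C_1^+=1/6$. Flip the first of these curves. The $K$-degree of $C_1^+$ drops and now lies in $\frac13\ZZ$, so it is at most $0$. Then flip one of the other two. Now both $C_1^+$ and the last curve are $K$-negative and flipping, while there is at most one non-Gorenstein point, of index $2$. This contradicts \ref{steps}\eqref{st:Gor},~\eqref{st:two}.
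\end{proof}

\section{Cases \typec{IC} and \typec{kAD}}\label{sect:IC}

\begin{setup}\label{setup:IC}
Let $(X,C)$ be as in the case \no8 or \no{11} of \cite[Theorem~1.1]{MP24}, with $C_1$ of type \typec{IC} or \typec{kAD}. All the non-Gorenstein points lie on $C_1$, and all the other components meet $C_1$.
\end{setup}

\begin{theorem}\label{thm:IC}
If $(X,C)$ is birational, then $N\le3$.
\end{theorem}

Suppose that $N=4$. If $(X,C_1)$ were divisorial, we would have $N=2$ by \cite[Lemma~5.1]{MP24}. So there is a flip $X\to X_1\leftarrow X^+$ of $C_1$, with flipped curve $C^+$ over a point $o_1\in X_1$. Let $T$ be a general hyperplane section of $(X_1,o_1)$. For the types \typec{IC} and \typec{kAD} it is known that $T$ is log terminal and is not a cyclic quotient singularity (\cite[\S\S8--9]{KM92}, see \cite[Theorem~1.1]{MP19}).

\begin{slemma}\label{lem:reduced}
The threefold $X^+$ has a point $P^+$ of index $2$, $Z$ is smooth, and the scheme fiber of $X^+\to Z$ is generically reduced along all its components.
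\end{slemma}
\begin{proof}
The transforms of $C_2$, $C_3$, $C_4$ are $K$-negative and meet $C^+$. If $X^+$ were Gorenstein, its reduced fiber would have $K$-degree $1-3$, against Lemma~\ref{lem:Gor}. So $P^+$ exists and $K\cdot C^+=1/2$. If two of the three curves missed $P^+$, then after contracting them we would have $K\cdot C^+\le-3/2$, which is impossible. Thus at least two pass through $P^+$. Let $B$ be any such curve.

If $B$ is divisorial, its contraction is Gorenstein by Lemma~\ref{lem:index}, and the reduced fiber has $K$-degree at most $0-1-1$. This again contradicts Lemma~\ref{lem:Gor}. So $B$ is flipping. Its flip is Gorenstein, with reduced fiber of $K$-degree at most $1+0-1-1=-1$. By Lemma~\ref{lem:Gor}, $Z$ is smooth and the fiber of $X^+$ is generically reduced along all the components other than $B$. Another choice of $B$ completes the proof.
\end{proof}

\begin{slemma}\label{lem:minimal}
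The fundamental cycle $F$ on the minimal resolution of $T$ is reduced.
\end{slemma}
\begin{proof}
Let $\Lambda\subset Z$ be a general smooth curve through $o$ and let $\Gamma\subset X_1$ be its scheme preimage. It is a complete intersection in a Cohen--Macaulay space, so it is reduced by Lemma~\ref{lem:reduced}. Every function on the seminormalization of $\Gamma$ comes from $\Lambda$, and $H^1(\OOO_\Gamma)=0$. Hence $\Gamma$ is seminormal. Seminormality of curves is preserved by small deformations (for curves it is the Du Bois property, see \cite{KS}). So a general hyperplane section of $T$ is seminormal, and in particular its branches are smooth.

The rest is standard (cf. \cite[\S3.4]{Kol}). Smoothness of the branches means that $F\cdot E<0$ only for curves $E$ of coefficient $1$ in $F$. Thus $F\cdot F'=0$, where $F':=F-F_{\red}$. Now $\chi(\OOO_F)=\chi(\OOO_{F_{\red}})=1$ gives $F'^2=K\cdot F'\ge0$, so $F'=0$.
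\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IC}]
The pull-back $H^+\subset X^+$ of $T$ is generically smooth along $C^+$ by Lemma~\ref{lem:reduced}, hence normal. Since $K_{H^+}\cdot C^+=1/2>0$, the pull-back of $K_T$ is $K_{H^+}+dC^+$ with $d>0$. So $H^+$ is log terminal. It is Du Val outside $P^+$, and $P^+$ is a \type T-singularity of index $2$. The latter is resolved by a chain $[4]$ or $[3,2,\dots,2,3]$, with all discrepancies equal to $-1/2$ (see \cite[2.2]{MP11}).

On the minimal resolution of $H^+$ the curves lying over $o_1$ form a tree, so $C^+$ meets this chain once. Hence $C^+$ becomes a $(-2)$-curve, and we have obtained the minimal resolution of $T$. Only the ends of the chain have self-intersection less than $-2$, and they have at most two neighbors. As $T$ is not a cyclic quotient singularity, some $(-2)$-curve has three neighbors. This curve has positive intersection with $F_{\red}$, which contradicts Lemma~\ref{lem:minimal}.
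\end{proof}

\begin{proposition}\label{prop:kAD}
If $C_1$ is of type \typec{kAD}, then no component is of type \typec{cD/2} or \typec{cAx/2}.
\end{proposition}
\begin{proof}
Suppose that $C_2$ is such a component. We may assume that $C=C_1\cup C_2$. Let $R=C_1\cap C_2$ be the point of index $2$ and let $P\in C_1$ be the point of odd index $m$. For $C_1$ we have $\ell(R)\le2$ (see \cite[\S4]{MP24}), and $\ell(R)\le1$ would make $R$ a \type{cA/2} point. So $X^\sharp$ is given at $R$ by an invariant equation congruent to $x_4^2x_1$ modulo $(x_1,x_2,x_3)^2$, where $C_1^\sharp$ is the $x_4$-axis. Thus $x_1$ is even and $x_2,x_3,x_4$ are odd.

By \cite[(2.3.2), (2.16)]{Mori88} we have $\deg\gr^1_{C_1}\OOO=1-i_P(1)-i_R(1)=-2$. As $H^1(\gr^1_{C_1}\OOO)=0$, this sheaf is $\OOO(-1)^{\oplus2}$. At $P$ the curve $C_1$ is the first axis in $\frac1m(1,\frac{m+1}2,-1)$. So the $\ell$-splitting \cite[(2.8)]{KM92} takes the form
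\[
\gr^1_{C_1}\OOO=\bigl(-1+\tfrac{m-1}2P^\sharp+R^\sharp\bigr)\mathbin{\tilde\oplus}\bigl(-1+P^\sharp+R^\sharp\bigr),\qquad
\gr^0_{C_1}\omega=\bigl(-1+\tfrac{m-1}2P^\sharp+R^\sharp\bigr).
\]
It follows that $\gr^1_{C_1}\omega\simeq\OOO(-1)^{\oplus2}$. Hence every section of $\omega_X$ near $C_1$ is given at $R$ by an odd element of $(x_1)+(x_2,x_3)^2$, and vanishes in $V_R$.

The germ $(X,C_2)$ is divisorial with Gorenstein target, by \ref{steps}\eqref{st:two} and Lemma~\ref{lem:index}. So the sections of $\omega_X$ near $C_2$ span at most a line in $V_R\simeq\CC^3$. Consider the Mayer--Vietoris sequence
\[
H^0\bigl((X,C_1),\omega\bigr)\oplus H^0\bigl((X,C_2),\omega\bigr)\longrightarrow\omega_{X,R}\longrightarrow (R^1f_*\omega_X)_o\longrightarrow0.
\]
It shows that $R^1f_*\omega_X$ needs at least two generators. But this sheaf is zero if $f$ is birational. Otherwise $Z$ is smooth \cite[2.3]{MP24} and the sheaf is $\omega_Z$ \cite[Lemma~4.1]{MP08}, a contradiction.
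\end{proof}

\section{Case \typec{k3A}}\label{sect:k3A}

\begin{setup}\label{setup:k3A}
Let $(X,C)$ be a birational germ of type \typec{k3A}, with $C$ irreducible. This type is characterized by having three singular points $P,Q,R$. The germ is divisorial and $Z$ is Gorenstein (\cite[(5.1)]{KM92}, \cite[Appendix~A]{MP24}). We recall its description from \cite[(2.12)]{KM92} and \cite[\S5]{MP21}. For some odd $m\ge3$,
\[
(X,P)=\CC^3_{x,u,v}/\mumu_m(2,1,-2),\qquad C^\sharp=\{u=v=0\}.
\]
The point $Q$ is of type $\frac12(1,1,1)$. The point $R$ is Gorenstein, with equation $\gamma\equiv w_1w_3$ modulo $(w_2,w_3,w_4)^2$, where $C$ is the $w_1$-axis. Further,
\begin{equation}\label{eq:k3A}
\gr^1_C\OOO=\bigl(-1+\tfrac{m-1}2P^\sharp+Q^\sharp\bigr)\mathbin{\tilde\oplus}\bigl(-1+P^\sharp+Q^\sharp\bigr).
\end{equation}
A general $D\in|{-}K_X|$ is Du Val and contains $C$. It contracts to a point of type $\mathrm D_{m+2}$, and $C$ corresponds to the trivalent vertex.
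\end{setup}

\begin{theorem}\label{thm:k3A}
In Setup~\textup{\ref{setup:k3A}} the point $(Z,o)$ is neither smooth nor of type \type{cA}.
\end{theorem}

Assume the contrary. This assumption is preserved by any small deformation $(X_\lambda,C_\lambda)$ that keeps the three singular points on the curve. Indeed, $f$ deforms to $X_\lambda\to Z_\lambda$ by \cite[Theorem~3.2]{MP11}, and $Z_\lambda$ has at most \type{cA} points. This is enough if $C_\lambda$ is a whole fiber. Otherwise the contraction of $C_\lambda$ is a Gorenstein birational extremal curve germ, and \ref{steps}\eqref{st:Gor} applies.

Grade the coordinates at $P$ by $\deg(x,u,v)=(m-2,m-1,2)$. A monomial is invariant if and only if $m$ divides its degree. The ideal $(u,v)^2$ contains no monomials of degree $m$. Let $W$ be its part of degree $2m$. It consists of the forms
\begin{equation}\label{eq:W}
\begin{array}{ll}
v\bigl(c\,x^2v+g_2(u,v^{(m-1)/2})\bigr)&\text{if $m\ge5$,}\\
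x^2g_2(u,v)+g_3(u,v)&\text{if $m=3$,}
\end{array}
\end{equation}
where $g_i$ is a binary form of degree $i$. By \eqref{eq:k3A} we have $H^0(\gr^1_C\OOO)=0$. Hence every $t\in\mmm_{Z,o}$ lies in $(u,v)^2$ at $P$, and equals some $t_0\in W$ plus terms of higher degree.

\begin{slemma}[Deformation of patching]\label{lem:patch}
We may assume that $t_0$ lies in a prescribed dense Zariski open subset of $W$ for some, hence for general, $t\in\mmm_{Z,o}$.
\end{slemma}
\begin{proof}
Adding $\lambda(w_2^2+w_4^2)$ to $\gamma$ and globalizing \cite[Corollary~3.2.1]{MP11}, we may assume that the quadratic form $q(w_2,w_4)$ appearing in $\gamma$ is non-degenerate.

The trivalent vertex has coefficient $2$ in the fundamental cycle of $\mathrm D_{m+2}$. Extending a function from $D$, we obtain $t\in\mmm_{Z,o}$ of order exactly $2$ along $C$. By \eqref{eq:k3A} the subsheaf $\tilde S^2\gr^1_C\OOO\subset\gr^2_C\OOO$ has no sections, and the quotient is spanned by $w_3$ at $R$. So $t$ contains $w_3$ with a non-zero coefficient. Since $w_3=-q/w_1+\cdots$, the Hessian of $t$ in the directions normal to $C$ is non-degenerate at a general point of $C$.

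Let $\psi\in W$ be general, and take a small circle in $C$ around $P$ on which this Hessian is non-degenerate. On a Stein neighborhood of the circle the derivatives of $t+\lambda\psi$ generate $\III_C$ for small $\lambda$, and $\psi\in\III_C^2$. So there are vector fields $\theta_\lambda$, holomorphic in $\lambda$ and vanishing on $C$, with $\theta_\lambda(t+\lambda\psi)=-\psi$. Their flow $\alpha_\lambda$ fixes $C$ and satisfies $(t+\lambda\psi)\circ\alpha_\lambda=t$. Cut $X$ along the circle and glue the two parts by $\alpha_\lambda$. The new germ has a function equal to $t+\lambda\psi$ near $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k3A}]
Let $t\in\mmm_{Z,o}$ be general. The surface $T=\{t=0\}\subset Z$ is smooth or Du Val of type \type A. Blow up $P$ with weights $\frac1m(m-2,m-1,2)$. Let $G$ be the exceptional divisor and $\tilde H$ the proper transform of $T$. By \eqref{eq:W} and Lemma~\ref{lem:patch}, the curve $\tilde H\cap G$ has a reduced irreducible component $\Theta$, given by $t_0/v$ if $m\ge5$ and by $t_0$ if $m=3$. All elements of $\mmm_{Z,o}$ have order at least $2$ along $G$, hence along $\Theta$.

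The $v$-chart of the blowup is $\CC^3_{x,u,\bar v}/\mumu_2(1,0,1)$, with $G=\{\bar v=0\}$. The polynomial $t_0(0,u,1)$ has at least two simple roots. At the corresponding points $\tilde H$ is $\CC^2_{x,\bar v}/\mumu_2$ and $\Theta=\{\bar v=0\}$. No other compact curve of $\tilde H$ passes through them. So on a suitable resolution of $\tilde H$ there are two $(-2)$-curves which meet $\Theta$ and no other compact curve.

This resolution maps to the minimal resolution of $T$ by successive contractions of $(-1)$-curves. The two $(-2)$-curves are unaffected as long as $\Theta$ is not contracted. The contraction of $\Theta$ would turn them into intersecting $(-1)$-curves, which contradicts negative definiteness. So $\Theta$ appears on the minimal resolution of $T$. But there the maximal ideal has order $1$ along every exceptional curve, a contradiction.
\end{proof}

\begin{corollary}\label{cor:k3A}
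A germ as in \no{10} is a $\QQ$-conic bundle germ with $N=2$.
\end{corollary}
\begin{proof}
Otherwise the \typec{k3A} component and one other component form a birational germ. Contract the first of them. By \ref{steps}\eqref{st:drop} we obtain a Gorenstein birational extremal curve germ. Then \ref{steps}\eqref{st:Gor} contradicts Theorem~\ref{thm:k3A}.
\end{proof}

\section{Case \typec{k2A}+\typec{k1A}}\label{sect:k2A}
In this section $(X,C)$ is an extremal curve germ with $N\ge2$, and $P$ is a point of the largest index $m>1$. We shall use deformations in which $C$ breaks into several fibers. For divisorial germs the next lemma is contained in \cite[Proposition~3.4]{MP11}.

\begin{lemma}\label{lem:family}
For any one-parameter deformation of the germ $X$ there is a deformation $\XX\to(\CC_\lambda,0)$, isomorphic to it modulo $\lambda^2$, such that $f$ extends to a projective contraction $\XX\to\Zf$ over $(\CC_\lambda,0)$.
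\end{lemma}
\begin{proof}
Choose an ample invertible sheaf $\mathscr L$ whose section ring is generated in degree one, and write this ring as a quotient of $\CC\{w_1,\dots,w_e\}[T_0,\dots,T_M]$. We have $R^if_*\mathscr L^k=0$ for $i>0$, $k\ge0$. Hence $\mathscr L$ and all the sections lift to every infinitesimal order, and the section ring deforms flatly. So its homogeneous equations, and the relations among them, lift to formal power series in $\lambda$. By Artin's approximation theorem \cite{Art} there are convergent liftings with the same terms of order at most one in $\lambda$. They define a flat family $\XX\subset\PP^M\times(\CC^e\times\CC_\lambda,0)$. Take for $\Zf$ the Stein factorization. Its central fiber is $Z$, because $R^1f_*\OOO_X=0$.
\end{proof}

\subsection{}\label{models}
Fix such a family $f_\lambda:X_\lambda\to Z_\lambda$. Deformations of terminal singularities are terminal and lift to the index-one covers. So $K_\XX$ is $\QQ$-Cartier, and the index of a nearby point divides that of the limit point. Each one-dimensional fiber of $f_\lambda$ defines an extremal curve germ. This germ is birational if $f$ is. It is flipping if $f$ is, since a family of contracted divisors specializes to a contracted divisor.

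By a \emph{model} we mean a family $\YY\to\Zf$ obtained from $\XX$ by flips of the following kind. Let $B$ be a $K$-negative component of the fiber of $\YY$ over $o$. Hypersurface germs transversal to the other components form a Cartier divisor which is finite over $\Zf$. It is base point free, since $R^1\OOO_\YY=0$. It defines the contraction $\Phi:\YY\to\WW$ of $B$, which is birational because the fiber is reducible. If $B$ is divisorial, put $\YY':=\WW$. If $B$ is flipping, the flip $\YY'$ of $\Phi$ exists and restricts to the flip on each fiber of the family \cite[Theorem~11.7]{KM92}. In both cases $\YY'$ is a flat family of terminal threefolds.

Below $\lambda\ne0$ is small, and $P_\lambda\in X_\lambda$ is a point of index $m$ near $P$.

\begin{slemma}\label{lem:persist}
Suppose that $\YY$ is isomorphic to $\XX$ near $P$ and that $P\in B$. Then $\Phi$ contracts a curve through $P_\lambda$.
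\end{slemma}
\begin{proof}
Otherwise $\YY\dashrightarrow\YY'$ is an isomorphism at $P_\lambda$ for a sequence $\lambda\to0$. The images of these points accumulate at a point lying over $\Phi(B)$, whose index is then divisible by $m$. This contradicts Lemma~\ref{lem:index}.
\end{proof}

\begin{proposition}\label{prop:key}
The fiber $F$ of $f_\lambda$ through $P_\lambda$ has at least $N$ one-dimensional components.
\end{proposition}
\begin{proof}
Choose Cartier divisors $L_1,\dots,L_N$ on $\XX$ with $L_i\cdot C_j=\delta_{ij}$. If the assertion fails, some non-zero rational combination $L$ of them has degree zero on all the curves in $F$. Choose a component of $C$ on which $L$ is non-zero, and join it to $P$ by a shortest chain of components. After renumbering, the chain is $C_1,\dots,C_j$, with $P\in C_1$ and $L\cdot C_j\ne0$. Consider the following statement.
\begin{itemize}
\item[$(S_i)$] There is a model $\YY$, isomorphic to $\XX$ near $F$, near $\{P\}\cup C_1\cup\dots\cup C_{i-1}$ and at a general point of $C_i$, on which the transform $B$ of $C_i$ is $K$-negative. There is a $\QQ$-Cartier divisor $L$ on $\YY$ with $L\cdot B\ne0$ and with degree zero on all the curves in $F$.
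\end{itemize}
The statement $(S_j)$ holds with $\YY=\XX$. Assume $(S_i)$, and let $\Phi$ be the contraction of $B$. Up to $\QQ$-linear equivalence, $L=cK_\YY+\Phi^*M$ with $c\ne0$. So $L$ is non-zero on every curve contracted by $\Phi$, and no such curve lies in $F$. Hence $\YY\dashrightarrow\YY'$ is an isomorphism near $F$. For $i=1$ this contradicts Lemma~\ref{lem:persist}. For $i>1$ we deduce $(S_{i-1})$ as follows.

If $L\cdot C_{i-1}\ne0$, keep $\YY$ and $L$. If $B$ is divisorial, keep $\YY$ and replace $L$ with $K_\YY-\Phi^*K_\WW$. This divisor is trivial near $F$, and it is positive on $C_{i-1}$ by \ref{steps}\eqref{st:drop}. In the remaining case $B$ is flipping and $L\cdot C_{i-1}=0$. Pass to $\YY'$, and let $L'$ and $B'$ be the transforms of $L$ and $C_{i-1}$. The flip does not touch $P$ or $C_1,\dots,C_{i-2}$. By \ref{steps}\eqref{st:drop},
\[
K\cdot B'<K\cdot C_{i-1}<0,\qquad L'\cdot B'=c\,(K\cdot B'-K\cdot C_{i-1})\ne0.
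\]
Thus $(S_{i-1})$ holds, and we finally reach $(S_1)$, a contradiction.

Only finitely many models, each with a finite-dimensional space of divisors, can appear in this argument. So the required smallness of $\lambda$ does not depend on $L$.
\end{proof}

\begin{lemma}[Deformation of patching]\label{lem:separate}
Assume that all the non-Gorenstein points of $X$ are cyclic quotient singularities, and that $C_1$ is of type \typec{k2A}, with non-Gorenstein points $P$ and $P'$. Then $\XX$ can be chosen so that no curve contracted together with $C_1$ contains both $P_\lambda$ and $P'_\lambda$.
\end{lemma}
Here $P_\lambda$ and $P'_\lambda$ are well defined, because these singularities are rigid.
\begin{proof}
A general anticanonical divisor of the germ $(X,C_1)$ contains $C_1$ and contracts to a Du Val point of type \type A \cite[Theorem~2.2]{KM92}. It therefore has a function of order one along $C_1$. Extend it to a function $t$ near $C_1$. Choose a circle in $C_1$ that separates $P$ from $P'$ and along which $X$ is smooth and $dt\ne0$. Near the circle there is a vector field $\theta$ with $\theta(t)=1$.

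Since $C$ is a tree, the circle cuts the whole germ $(X,C)$ into two parts. Glue them by $\exp(\lambda\theta)$. On the resulting family there is a function near $C_1$ that equals $t+\lambda$ on the side of $P$ and $t$ on the side of $P'$. Apply Lemma~\ref{lem:family}, and let $\Phi$ be the contraction of $C_1$ in $\XX$. Since $R^1\Phi_*\OOO_\XX=0$, the class of our function modulo $\lambda^2$ lifts to a function $\mathbf t$ on $\XX$ near $C_1$. The sections $P_\lambda$, $P'_\lambda$ are the images of the fixed loci in the index-one covers, so modulo $\lambda^2$ they are determined by $\XX$ modulo $\lambda^2$. Thus
\[
\mathbf t(P_\lambda)-\mathbf t(P'_\lambda)=\lambda+O(\lambda^2)\ne0,
\]
while $\mathbf t$ is constant on the fibers of $\Phi$.
\end{proof}

\begin{theorem}\label{thm:reduction}
Let $(X,C)$ be as in \no{12}. Then there is an extremal curve germ, not as in \no{12}, with at least $N$ components, whose largest index is $m$ and which has a point $\bar P$ of index $m$ with $\tau(\bar P)=\tau(P)$. It can be chosen birational if $(X,C)$ is birational, and flipping if $(X,C)$ is flipping.
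\end{theorem}
\begin{proof}
Consider the class $\mathcal S$ of germs with a marked point $\bar P$ that satisfy all these requirements except possibly the first, and whose non-Gorenstein points are cyclic quotient singularities.

The class $\mathcal S$ is not empty. Indeed, every non-Gorenstein point of $X$ is of type \type{cA/n} for some $n$, with an invariant equation $\phi$. The local deformations $\phi+\lambda$ extend to a deformation of $X$ \cite[\S1b]{Mori88}. In the family given by Lemma~\ref{lem:family} the index-one covers of the total space are smooth at these points. So $X_\lambda$ has only cyclic quotient singularities near them, with the same weights, and at least one near $P$. Now apply Proposition~\ref{prop:key} and \ref{tau}.

For a germ in $\mathcal S$, let $\nu$ be the number of components whose only non-Gorenstein point is the marked one. By Lemma~\ref{lem:indep} we have $\nu\le\tau(P)+1$. Choose a germ with the largest $\nu$, and denote it again by $(X,C)\ni P$. Suppose that it is as in \no{12}. Since $C$ is connected, some component $C_1\ni P$ is of type \typec{k2A}. Let $C_2,\dots,C_{\nu+1}$ be the components counted by $\nu$, and take the family of Lemma~\ref{lem:separate}. By Proposition~\ref{prop:key} the germ along the fiber through $P_\lambda$ belongs to $\mathcal S$.

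By Lemma~\ref{lem:persist}, for each $k\le\nu+1$ the contraction of $C_k$ contracts an irreducible curve through $P_\lambda$. These curves are distinct, since the $k$th has non-zero degree against $L_k$ only. None of them contains another non-Gorenstein point. For $k>1$ this holds because the curve lies in a small neighborhood of $C_k$, and for $k=1$ it holds by Lemma~\ref{lem:separate}. This contradicts the maximality of $\nu$.
\end{proof}

\section{Proof of the upper bounds}\label{sect:proof}
Let $N\ge2$. By \cite[Theorem~1.1]{MP24} the germ is as in one of \no1--\no{12}. In \no1, \no2, \no5 and \no7 there is nothing to prove.

In \no3, \no4, \no8 and \no{11} the birational bounds follow from Theorems~\ref{thm:cD} and~\ref{thm:IC} and Proposition~\ref{prop:IIAflip}. Removing from a $\QQ$-conic bundle germ one component, not of type \typec{IC} or \typec{kAD}, leaves a birational germ. This gives the bounds in the last column. The types of the components in \no{11} are given by Proposition~\ref{prop:kAD}.

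A germ of type \typec{II^\vee} is not flipping \cite[Theorem~4.5]{KM92}, so neither is any germ containing it. This settles \no6. (In particular, the two-component germs at the end of \cite[Example~6.7]{MP24} are divisorial.) The case \no9 follows from Lemma~\ref{lem:indep} and Proposition~\ref{prop:k1A}, and \no{10} is Corollary~\ref{cor:k3A}.

By \ref{tau} we always have $3\le\tau\le m+1$. Moreover, $\tau\ge4$ in \no3, \no8, \no{10}, \no{11}, and $\tau=5$ in \no4--\no7. So the inequalities of Theorem~\ref{thm:bound} hold for $N=1$ and in the cases \no2--\no{11}. By Theorem~\ref{thm:reduction} they hold in the case \no{12} as well. \qed

\section{Examples}\label{sect:ex}
It remains to prove the existence assertions of Theorems~\ref{thm:bound} and~\ref{thm:table}. The cases \no1, \no2 and \no5 are realized in \cite[\S6]{MP24}, as are the divisorial germ with $N=2$ and the $\QQ$-conic bundle germ with $N=3$ in \no7.

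\begin{example}[case \no{10}]
We extract a smooth curve through a \type{cD_4} point of a conic bundle. Extractions of this kind were studied by Tziolas \cite{Tzi}. Let
\[
X'=\bigl\{x_0^2+t^2x_0x_2-tx_1^2-(ts^2+s^3)x_2^2=0\bigr\}\subset\PP^2\times\CC^2_{s,t}.
\]
The reduced fiber over the origin is the line $C'=\{x_0=0\}$, and $K_{X'}\cdot C'=-1$. The threefold is smooth at the points of $C'$ with $x_1\ne0$. In the chart $x_2=1$ put $\xi=x_0$, $z=x_1$ and $\eta=s^2+z^2-t\xi$. Then $X'$ is given by
\[
t\xi+\eta=s^2+z^2,\qquad \xi^2-t\eta=s^3.
\]
Let $\varphi:X\to X'$ be the weighted blowup $(\xi,\eta,s,z)=(x\sigma^2,y\sigma^3,u\sigma,v\sigma)$ of the $t$-axis. Over this chart, $X$ is the quotient of
\[
tx+\sigma y=u^2+v^2,\qquad \sigma x^2-ty=u^3,\qquad (x,y,u,v)\ne0,
\]
by $\CC^*$ acting on $(x,y,u,v,t,\sigma)$ with weights $(2,3,1,1,0,-1)$. For $t\ne0$ this is the ordinary blowup of a smooth curve, with exceptional divisor $E=\{\sigma=0\}$. The fiber of $\varphi$ over the origin is $C_1=\{t=\sigma=u=v=0\}=\PP(2,3)$.

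The Jacobian of the two equations with respect to $(t,\sigma)$ is $x^3+y^2$. At the point of $C_1$ where it vanishes, eliminating $\sigma$ gives the node $(x^3+y^2)t=x^2(u^2+v^2)-yu^3$. The other singular points on $C_1$ are $\frac13(2,1,1)$ at $x=0$ and $\frac12(1,1,1)$ at $y=0$. From $K_X=\varphi^*K_{X'}+E$ we get $K_X\cdot C_1=-1/6$. So $(X,C_1)$ is of type \typec{k3A}.

The proper transform $C_2$ of $C'$ is given in the chart $y=1$ by $x=u=t=0$, $\sigma=v^2$. Hence $K_X\cdot C_2=-1+2/3<0$. This curve is a coordinate axis at the point $\frac13(2,1,1)$ and contains no other singular point, so it is of type \typec{k1A}. Thus $(X,C_1\cup C_2)\to(\CC^2,0)$ is a $\QQ$-conic bundle germ as in \no{10}.
\end{example}

\subsection{Construction}\label{constr}
The other examples use the method of \cite[6.3]{MP24}. Let $(H,C)$ be a normal surface germ with $K_H\cdot C_i<0$ for all $i$, such that $C$ is the fiber of a birational contraction or of a rational curve fibration $H\to T$. Suppose that each singular point of $H$ is realized as a Cartier divisor in a terminal threefold singularity. Then there is an extremal curve germ $(X,C)$ with these singularities, such that $T$ is a Cartier divisor on $Z$ and $H=f^*T$.

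We build $H$ by attaching curves to the minimal resolution of its non-Gorenstein points. A \emph{tail of length $n$} on an exceptional curve $E$ is a $(-1)$-curve meeting $E$ at a general point, followed by a chain of $n-1$ $(-2)$-curves. The chain gives a point of type $\mathrm A_{n-1}$ on $H$. The $(-1)$-curve gives one component of $C$, of anticanonical degree $\alpha(E)$, the log discrepancy of $E$. Contracting the tail raises $E^2$ by $n$. A \emph{load $n$} on $E$ is a collection of tails of total length $n$; it provides any number of components between $1$ and $n$.

If $T$ is smooth or Du Val, then $Z$ is Gorenstein, so a birational $f$ is divisorial. To recognize flipping germs, let $[F]$ be the cycle of the scheme fiber $f^{-1}(o)$. If $f$ is divisorial, this scheme contains a flat limit of curves of $K$-degree $-1$. Hence
\begin{equation}\label{eq:flipping}
\text{a birational germ with $-K_X\cdot[F]<1$ is flipping.}
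\end{equation}
When $T$ is a rational singularity, the multiplicities of $[F]$ are those of the fundamental cycle on the resolution of $H$. A load $n$ on a curve $E$ of multiplicity one contributes $n\alpha(E)$ to $-K_X\cdot[F]$.

\begin{example}[case \no9]
Let $P$ be any \type{cA/m} point. Its general hyperplane section is a cyclic quotient \type T-singularity, resolved by a chain $[b_1,\dots,b_r]$. Its canonical module has $1+\sum(b_i-2)$ generators, so $\sum(b_i-2)=\tau-1$. The log discrepancies $\alpha_i>0$ satisfy $\alpha_1+\alpha_r=1$ and $\alpha_{i-1}+\alpha_{i+1}=b_i\alpha_i$, where $\alpha_0=\alpha_{r+1}=1$. Summing gives $\sum(b_i-2)\alpha_i=1$.

Put $b_i-2$ tails of length one on the $i$th curve. Omitting one of these tails gives $N=\tau-2$, and the germ is flipping by \eqref{eq:flipping}. Adding instead one more tail at an end of the chain gives a divisorial germ with smooth $T$ and $N=\tau$. Adding one at each end gives a $\QQ$-conic bundle germ with $N=\tau+1$. For $\frac1m(1,1,-1)$ compare \cite[Example~6.10]{MP24}.
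\end{example}

\begin{example}[case \no{12}]
For $m\ge3$, join two \type T-chains, of indices $m-1$ and $m$, by a $(-1)$-curve:
\[
[\underbrace{2,\dots,2}_{m-3},\,m+1]\ \text{---}\ \bullet\ \text{---}\ [\underbrace{2,\dots,2}_{m-2},\,m+2].
\]
Realize both in cyclic quotient threefold singularities. The curve $C_1=\bullet$ has $-K\cdot C_1=\frac1{m(m-1)}$ and is of type \typec{k2A}. (For $m=3$, note that the index $2$ point of a \typec{kAD} germ with indices $2$, $3$ is not a cyclic quotient \cite[\S4]{MP24}.) The configuration contracts to the chain $[2,\dots,2,m+1]$, and $C_1$ has multiplicity $m$ in the fundamental cycle.

Put $m-2$ tails of length one on the last curve. Then $N=m-1$ and $-K_X\cdot[F]=\frac1{m-1}+\frac{m-2}m<1$, so the germ is flipping. With $m$ such tails $T$ is smooth, and we get a divisorial germ with $N=m+1$. One more tail on the first curve gives a $\QQ$-conic bundle germ with $N=m+2$.
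\end{example}

\begin{example}[cases \no3, \no4, \no6]
Write $(2;a,b,c)$ for the graph with a central $(-2)$-curve meeting three curves of self-intersections $-a$, $-b$, $-c$. By \cite[Examples~6.4, 6.5, 6.7]{MP24}, the graph $(2;3,3,3)$ is that of a hyperplane section of a \type{cD/3} point, and $(2;4,4,2)$ is that of a \type{cAx/4} point. Tails on the $(-3)$-, $(-4)$- and outer $(-2)$-curves give components of types \typec{cD/3}, \typec{IIA} and \typec{II^\vee}, with $\alpha=1/3$, $1/4$ and $1/2$. We put the following loads on the outer curves.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
\text{case}&\text{graph}&\text{f}&\text{d}&\text{cb}\\\hline
\no3&(2;3,3,3)&(1,1,0)&(1,1,1),\ (2,1,0)&(2,1,1)\\
\no4&(2;4,4,2)&(2,1,0)&(2,2,0)&(3,2,0)\\
\no6&(2;4,4,2)&&(1,0,1),\ (2,1,1)&(2,2,1)
\end{array}
\]
In the column f we have $-K_X\cdot[F]=2/3$ and $3/4$. In the column d either $T$ is smooth or of type \type{D_4}, or the germ is birational with a \typec{II^\vee} component. In the column cb the configuration contracts to $(2;2,2,1)$, which is a fiber of a rational curve fibration. This realizes all the values of $N$ in these cases, except for $\QQ$-conic bundles with $N=2$ in \no3 and \no6.
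\end{example}

\begin{example}[cases \no8, \no{11}]
The $\QQ$-conic bundle germs of \cite[Examples~6.9, 6.12]{MP24} consist of a component $C_1$ of type \typec{IC} or \typec{kAD} and three tails of length one on a $(-4)$-curve. Without the tails both configurations contract to $(2;2,2,4)$. So a load $3$ on this curve gives $\QQ$-conic bundle germs with $N=2,3,4$, and a load $2$ gives divisorial germs with $N=2,3$.

As stated in \cite{MP24}, keeping only one of the three tails, $C_2$, gives a flipping germ. Here is a verification. The germ $(X,C_1)$ is flipping, since otherwise its target would be Gorenstein. If its flip has a point $P^+$ of index $2$, choose $C_2$ so that its transform passes through $P^+$; this is possible as in the proof of Lemma~\ref{lem:reduced}. By \ref{steps}, a divisorial step in the minimal model program of $(X,C_1\cup C_2)$ would produce a Gorenstein threefold with an irreducible fiber of $K$-degree at most $0$. The target of the germ would then be Gorenstein. But it has a hyperplane section with graph $(2;2,2,3)$.
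\end{example}

\begin{example}[$\QQ$-conic bundles with $N=2$ in \no3, \no6, \no7]
We take $(H,P)=\{\phi=h=0\}$ in the coordinates \eqref{eq:exc}, and resolve it starting with the weighted blowup of Sect.~\ref{sect:cD}. Let $w$ be the exceptional coordinate in the $y_2$-chart. The self-intersections below are computed from $G\cdot R=-m\deg\OOO(1)|_R$. The degrees of the attached curves are $K_H\cdot C_i=-1+\frac{m-1}mG\cdot\tilde C_i$.

\smallskip
\emph{Case} \no3. Let $m=3$, $\phi=y_1^2y_2+y_4^2+y_3^3+y_2^6$ and $h=y_4$. Then $G|_{\tilde H}=2R+R'$, where $R=\{y_1=0\}$ and $R'=\{y_2=0\}$ meet at an \type{A_1} point. The $y_2$-chart is $y_1^2+w(y_3^3+1)=0$, so $R$ contains three more \type{A_1} points. Both $R$ and $R'$ become $(-3)$-curves. Put a tail of length $2$ on $R'$, and a tail of length $1$ on the curve over one of the three points. Both components have $K$-degree $-1/3$.

\smallskip
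\emph{Case} \no6. Let $m=4$, $\phi=y_1^2+y_4^2+y_3^3+y_2^2y_3^2+y_2^{10}$ and $h=y_2y_4-y_3^2$. Then $G|_{\tilde H}=2R$. There is an \type{A_2} point at the $y_4$-vertex. The $y_2$-chart is $y_1^2+wy_3^2(y_3^2+y_3+1)+w^2=0$, with two \type{A_1} points and one \type{A_3} point. The curve $R$ becomes a $(-4)$-curve and meets the middle of the \type{A_3} chain. Put tails of length $1$ on an end of the \type{A_3} chain and on the curve of the \type{A_2} chain that is disjoint from $R$. They have $K$-degrees $-1/4$ and $-1/2$, and are of types \typec{IIA} and \typec{II^\vee}.

\smallskip
\emph{Case} \no7. Let $m=4$, $\phi=y_1^2+y_4^2-y_3^3+y_2^6$ and $h=y_2y_4+y_1^2y_3$. Then $G|_{\tilde H}=2\Lambda+2R$, where $R=\{y_1=y_4=0\}$ meets $\Lambda$ at a point of type $\frac14(1,1)$. In addition, $\Lambda$ contains an \type{A_2} point and an \type{A_1} point, and $R$ contains three \type{A_1} points. On the resolution $\Lambda^2=-2$ and $R^2=-3$. The germ $\{y_1=y_2=0\}\subset H$, whose preimage in the cover is a cusp, is transversal to the curve over the \type{A_1} point of $\Lambda$. Complete this germ to a tail of length $1$, and put another tail of length $1$ on the curve over one of the \type{A_1} points of $R$. Both have $K$-degree $-1/4$, and they are of types \typec{IIB} and \typec{IIA}.

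\smallskip
In each of the three cases, successive contraction of $(-1)$-curves leads to the chain $[2,1,2]$. So $C$ is a fiber of a rational curve fibration, and \ref{constr} gives the required germ. This completes the proof of Theorems~\ref{thm:bound} and~\ref{thm:table}.
\end{example}

\begin{thebibliography}{HTU17}
\bibitem[Art68]{Art} M.~Artin, \emph{On the solutions of analytic equations}, Invent. Math. \textbf{5} (1968), 277--291.
\bibitem[Cut88]{Cut} S.~D. Cutkosky, \emph{Elementary contractions of Gorenstein threefolds}, Math. Ann. \textbf{280} (1988), 521--525.
\bibitem[HTU17]{HTU} P.~Hacking, J.~Tevelev, G.~Urz\'ua, \emph{Flipping surfaces}, J. Algebraic Geom. \textbf{26} (2017), 279--345.
\bibitem[Kaw93]{Kaw} Y.~Kawamata, \emph{The minimal discrepancy of a $3$-fold terminal singularity}, appendix to V.~V. Shokurov, \emph{$3$-fold log flips}, Russian Acad. Sci. Izv. Math. \textbf{40} (1993).
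\bibitem[Kol85]{Kol} J.~Koll\'ar, \emph{Toward moduli of singular varieties}, Compositio Math. \textbf{56} (1985), 369--398.
\bibitem[KM92]{KM92} J.~Koll\'ar, S.~Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. \textbf{5} (1992), 533--703; erratum, ibid. \textbf{20} (2007), 269--271.
\bibitem[KS16]{KS} S.~Kov\'acs, K.~Schwede, \emph{Du Bois singularities deform}, Adv. Stud. Pure Math. \textbf{70} (2016), 49--65.
\bibitem[Mor88]{Mori88} S.~Mori, \emph{Flip theorem and the existence of minimal models for $3$-folds}, J. Amer. Math. Soc. \textbf{1} (1988), 117--253.
\bibitem[MP08]{MP08} S.~Mori, Yu.~Prokhorov, \emph{On $\QQ$-conic bundles}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 315--369.
\bibitem[MP11]{MP11} S.~Mori, Yu.~Prokhorov, \emph{Threefold extremal contractions of type \textup{(IA)}}, Kyoto J. Math. \textbf{51} (2011), 393--438; arXiv:1004.4188.
\bibitem[MP19]{MP19} S.~Mori, Yu.~Prokhorov, \emph{Threefold extremal curve germs with one non-Gorenstein point}, Izv. Math. \textbf{83} (2019), 565--612.
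\bibitem[MP21]{MP21} S.~Mori, Yu.~Prokhorov, \emph{General elephants for threefold extremal contractions with one-dimensional fibres: exceptional case}, Sb. Math. \textbf{212} (2021), 351--373.
\bibitem[MP24]{MP24} S.~Mori, Yu.~Prokhorov, \emph{Toward the classification of threefold extremal contractions with one-dimensional fibers}, arXiv:2410.03165.
\bibitem[Tzi05]{Tzi} N.~Tziolas, \emph{Families of $D$-minimal models and applications to $3$-fold divisorial contractions}, Proc. London Math. Soc. \textbf{90} (2005), 345--370.
\end{thebibliography}
\end{document}
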